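\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pro-$p$ RAAGs are of $p$-absolute Galois type]{All right-angled Artin pro-$p$ groups \\ are of $p$-absolute Galois type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumer, Cassella and Quadrelli showed that the right-angled Artin pro-$p$ group of a chordal graph, or of a row of squares, is of $p$-absolute Galois type.
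We give a short proof, which applies one commutator identity twice and works for every finite simplicial graph.
This settles a question of the same authors.
We also shorten the proof of their theorem on direct products, and remove two of its hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime number $p$.
For a field $\K$ with a primitive $p$-th root of unity, write $G_{\K}(p)$ for the maximal pro-$p$ quotient of the absolute Galois group of $\K$.
No characterization of the pro-$p$ groups of this form is known.
One approach is to isolate a cohomological property which they all share, and then to find out which other pro-$p$ groups have it.

One such property was studied by Y.H.J.~Lam, Y.~Liu, R.~Sharifi, P.~Wake and J.~Wang in \cite{LLSWW}, in connection with the vanishing of triple Massey products.
Let $G$ be a pro-$p$ group, and abbreviate $\rmH^n(G,\Z/p)$ to $\rmH^n(G)$.
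Each $\alpha\in\rmH^1(G)$, with kernel $N$, gives a complex
\begin{equation}\label{eq:seq}
 \rmH^1(N)\xrightarrow{\ \cores\ }\rmH^1(G)\xrightarrow{\ \smallsmile\alpha\ }\rmH^2(G)\xrightarrow{\ \res\ }\rmH^2(N).
\end{equation}
When all these complexes are exact, as they are for $G=G_{\K}(p)$, one calls $G$ a group {\sl of $p$-absolute Galois type}.

S.~Blumer, A.~Cassella and C.~Quadrelli found many groups of $p$-absolute Galois type which are not of the form $G_{\K}(p)$ (see \cite{BCQ}).
Their chief examples are {\sl right-angled Artin pro-$p$ groups}, or pro-$p$ RAAGs.
These are the groups with a pro-$p$ presentation
\[
 G_\Gamma=\left\langle\:\calV\:\mid\:vw=wv\text{ for }\{v,w\}\in\calE\:\right\rangle,
\]
where $\Gamma=(\calV,\calE)$ is a finite simplicial graph.
Their main theorem, \cite[Thm.~1.2]{BCQ}, says that $G_\Gamma$ is of $p$-absolute Galois type if $\Gamma$ is chordal or is a row of squares.
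Our purpose is to give a simpler proof, which needs no assumption on the graph.

\begin{thm}\label{thm:main}
For every finite simplicial graph $\Gamma$, the pro-$p$ group $G_\Gamma$ is of $p$-absolute Galois type.
\end{thm}

In \cite[Question~4.12]{BCQ} it is asked whether this property of $G_\Gamma$ is equivalent to the absence of induced cycles of length at least $5$.
By Theorem~\ref{thm:main}, that condition is sufficient but not necessary.

The only earlier proof of \cite[Thm.~1.2]{BCQ} that we know is the original one, which is a dimension count.
It computes the rank of the cup-product by $\alpha$ from the cohomology algebra of $G_\Gamma$.
It then bounds the rank of the restriction from below, by producing independent relations in two auxiliary subgroups of $N$.
This requires an induction over clique decompositions for chordal graphs, and a separate count for rows of squares.
Exactness at $\rmH^1$ is obtained from \cite{LLSWW}.

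Instead, we write down the required preimages.
If $a,b$ lie in an abelian normal subgroup of a group, $t$ is any element, and $i,j\in\{0,1\}$, then
\[
 [at^i,bt^j]=[a,t]^j\,[b,t]^{-i}.
\]
The right-hand side has the same shape as the value of a cup-product on an edge of $\Gamma$.
Applied to a central extension of $G_\Gamma$, the identity gives exactness at $\rmH^2$.
Applied to the wreath product $\Z/p\wr\Z/p$, it gives exactness at $\rmH^1$.
Apart from the presentation of $G_\Gamma$, the proof uses only the textbook facts recalled in \S~\ref{ssec:prelim}.

The closest related computation is due to I.J.~Leary and M.~Saadeto\u{g}lu \cite[\S~4--5]{LS}.
They consider a discrete right-angled Artin group and the character to $\Z$ sending every vertex to $1$.
They observe that the differential of the corresponding infinite cyclic cover is $1-z$ times a simplicial differential, where $z$ generates the deck group, and deduce that the character generates the kernel of restriction as an ideal.
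S.~Papadima and A.I.~Suciu \cite{PS} treat other characters to $\Z$.
The identity above is a group-theoretic counterpart of that factorization, although we use no result of these two papers.

The other long argument in \cite{BCQ} concerns direct products.
There too the dimension count can be avoided.

\begin{thm}\label{thm:prod}
Suppose that the pro-$p$ groups $G_1$ and $G_2$ are of $p$-absolute Galois type, and that their abelianizations are free abelian pro-$p$ groups.
Then $G_1\times G_2$ is of $p$-absolute Galois type.
\end{thm}

In \cite[Thm.~1.4--(ii)]{BCQ} each $G_i$ is also required to be finitely generated, with $\rmH^2(G_i)$ generated by cup-products.

Finally, every pro-$p$ RAAG has the strong Massey vanishing property by \cite[Thm.~1.1]{BCQ} (see \S~\ref{ssec:massey}).
Moreover, I.~Snopce and P.~Zalesskii proved that $G_\Gamma$ is of the form $G_{\K}(p)$ exactly when $\Gamma$ has no induced square and no induced path on four vertices (see \cite[Thm.~1.2]{SZ}).
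So Theorem~\ref{thm:main} has the following consequence.

\begin{cor}\label{cor:noGal}
Suppose that $\Gamma$ has an induced square or an induced path on four vertices.
Then $G_\Gamma$ is of $p$-absolute Galois type and has the strong $n$-Massey vanishing property for all $n\geq3$, yet it is not isomorphic to $G_{\K}(p)$ for any field $\K$ with a primitive $p$-th root of unity.
\end{cor}

{\small In \S~\ref{sec:cohom} we recall the standard facts and prove two short lemmas.
Theorem~\ref{thm:main} is proved in \S~\ref{sec:main}.
Massey products and Theorem~\ref{thm:prod} are treated in \S~\ref{sec:more}, which the proof of Theorem~\ref{thm:main} does not use.}

\section{Pro-$p$ RAAGs and commutators}\label{sec:cohom}

Subgroups of pro-$p$ groups are closed, and homomorphisms and cochains are continuous.
We put $[g,h]=ghg^{-1}h^{-1}$, and $G'$ denotes the closed commutator subgroup of $G$.

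\subsection{Preliminaries on cohomology}\label{ssec:prelim}

Everything in this subsection is standard (cf. \cite[Ch.~I, \S~2, \S~4, \S~5]{NSW}).
Let $G$ be a pro-$p$ group.
Then $\rmH^1(G)=\mathrm{Hom}(G,\Z/p)$, and the cup-product $\gamma\smallsmile\alpha$ of two such homomorphisms is the class of the cocycle $(g,h)\mapsto\gamma(g)\alpha(h)$.

A class $\beta\in\rmH^2(G)$, represented by a normalized cocycle $c$, defines a central extension of pro-$p$ groups
\begin{equation}\label{eq:ext}
 0\longrightarrow\Z/p\longrightarrow E\overset{\pi}{\longrightarrow}G\longrightarrow1,
\end{equation}
where $E=\Z/p\times G$ with product $(r,g)(s,h)=(r+s+c(g,h),gh)$.
The extension splits over a subgroup of $G$ if, and only if, $\beta$ restricts to $0$ on that subgroup.

Let $\alpha\in\rmH^1(G)$ have kernel $N$.
Since $\alpha\vert_N=0$, for $\psi\in\rmH^1(N)$ and $\gamma\in\rmH^1(G)$ one has
\[
 \cores(\psi)\smallsmile\alpha=\cores(\psi\smallsmile\alpha\vert_N)=0,\qquad
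 \res(\gamma\smallsmile\alpha)=\gamma\vert_N\smallsmile\alpha\vert_N=0.
\]
So \eqref{eq:seq} is indeed a complex.
In degree $1$ the corestriction is dual to the transfer.
Explicitly, if $x\in G$ satisfies $\alpha(x)=1$, then
\begin{equation}\label{eq:cor}
 \cores(\psi)(g)=\begin{cases}
 \sum_{k=0}^{p-1}\psi(x^kgx^{-k}) & \text{if }g\in N,\\
 \psi(g^p) & \text{if }g\notin N.\end{cases}
\end{equation}

\subsection{Cohomology classes and edges}\label{ssec:edges}

By the presentation of $G_\Gamma$, a map from $\calV$ to a pro-$p$ group extends to a homomorphism on $G_\Gamma$ as soon as it sends joined vertices to commuting elements, and the extension is unique.
In particular, every map $\calV\to\Z/p$ defines an element of $\rmH^1(G_\Gamma)$.

For $\beta\in\rmH^2(G_\Gamma)$, represented by a cocycle $c$, and for joined vertices $v,w$, set
\[
 \beta(v,w)=c(v,w)-c(w,v).
\]
Since $vw=wv$, this expression vanishes when $c$ is a coboundary.
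Hence it is well defined and linear in $\beta$.
For a cup-product it reads
\begin{equation}\label{eq:cup}
 (\gamma\smallsmile\alpha)(v,w)=\gamma(v)\alpha(w)-\gamma(w)\alpha(v).
\end{equation}

\begin{lem}\label{lem:edges}
Let $\beta\in\rmH^2(G_\Gamma)$, and lift each vertex $v$ to an element $\hat v$ of the extension \eqref{eq:ext}.
\begin{itemize}
 \item[(i)] For joined vertices $v,w$ one has $[\hat v,\hat w]=\beta(v,w)\in\Z/p$.
 \item[(ii)] If $\beta(v,w)=0$ for all joined vertices $v,w$, then $\beta=0$.
\end{itemize}
\end{lem}

\begin{proof}
The products $\hat v\hat w$ and $\hat w\hat v$ differ by the central element $c(v,w)-c(w,v)$, which gives (i).
In the situation of (ii) the lifts of joined vertices therefore commute, so $v\mapsto\hat v$ extends to a splitting of $\pi$.
\end{proof}

\subsection{A commutator identity}\label{ssec:identity}

\begin{lem}\label{lem:comm}
Let $A$ be an abelian normal subgroup of a group, and let $t$ be an element of that group.
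For $a,b\in A$ and $i,j\in\{0,1\}$ one has
\[
 [at^i,bt^j]=[a,t]^j\,[b,t]^{-i}.
\]
\end{lem}

\begin{proof}
Let $\sigma$ be conjugation by $t$.
Then $[at^i,bt^j]=a\cdot\sigma^i(b)\cdot\sigma^j(a)^{-1}\cdot b^{-1}$.
With $A$ written additively this is $(1-\sigma^j)a-(1-\sigma^i)b$, while $[a,t]=(1-\sigma)a$ and $[b,t]=(1-\sigma)b$.
Now use that $1-\sigma^k=k(1-\sigma)$ for $k=0,1$.
\end{proof}

\section{Exactness for pro-$p$ RAAGs}\label{sec:main}

\subsection{Rescaling the vertices}\label{ssec:rescale}

Put $G=G_\Gamma$, and fix a non-zero $\alpha\in\rmH^1(G)$ with kernel $N$.
As in \cite{BCQ}, we first rescale the generators.
Choose $k_v\in\Z_p^\times$ with $k_v\alpha(v)\in\{0,1\}$ for each vertex $v$.
Then $v\mapsto v^{k_v}$ defines an automorphism of $G$, with inverse $v\mapsto v^{1/k_v}$.
So we may take the elements $v^{k_v}$ as the vertices, and assume that
\[
 \alpha(v)\in\{0,1\}\qquad\text{for all }v\in\calV.
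\]
In exponents, $\alpha(v)$ stands for the integer $0$ or $1$.

\subsection{Restriction}\label{ssec:res}

\begin{prop}\label{prop:H2}
If $\beta\in\rmH^2(G)$ restricts to $0$ on $N$, then $\beta=\gamma\smallsmile\alpha$ for some $\gamma\in\rmH^1(G)$.
\end{prop}

\begin{proof}
Let $E$ be the extension \eqref{eq:ext} defined by $\beta$, and consider its normal subgroup $M=\pi^{-1}(N)$.
The extension is central and splits over $N$, so there is a homomorphism $f\colon M\to\Z/p$ which is the identity on $\Z/p$.

Pick $t\in E$ with $\alpha(\pi(t))=1$.
A lift of a vertex $v$ has the form $a_vt^{\alpha(v)}$ with $a_v\in M$.
Choose one for each $v$, and define $\gamma\in\rmH^1(G)$ by
\[
 \gamma(v)=f([a_v,t]),\qquad v\in\calV.
\]
Since $f$ is trivial on $M'$, we may apply Lemma~\ref{lem:comm} to the abelian normal subgroup $M/M'$ of $E/M'$.
Together with Lemma~\ref{lem:edges}--(i), it gives
\[
 \beta(v,w)=f\left(\left[a_vt^{\alpha(v)},a_wt^{\alpha(w)}\right]\right)=\gamma(v)\alpha(w)-\gamma(w)\alpha(v)
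\]
for all joined $v,w$.
By \eqref{eq:cup} and Lemma~\ref{lem:edges}--(ii), $\beta-\gamma\smallsmile\alpha=0$.
\end{proof}

\subsection{Corestriction}\label{ssec:cor}

\begin{prop}\label{prop:H1}
If $\gamma\in\rmH^1(G)$ satisfies $\gamma\smallsmile\alpha=0$, then $\gamma=\cores(\psi)$ for some $\psi\in\rmH^1(N)$.
\end{prop}

\begin{proof}
Let $W=A\rtimes\langle t\rangle$ be the wreath product $\Z/p\wr\Z/p$.
Thus $t$ has order $p$, and $A$ is an elementary abelian $p$-group with basis $e_k=t^ket^{-k}$, $0\leq k<p$, where $e=e_0$.
Put
\[
 \rho(v)=e^{\gamma(v)}t^{\alpha(v)},\qquad v\in\calV.
\]
For joined $v,w$, Lemma~\ref{lem:comm} and \eqref{eq:cup} give
\[
 [\rho(v),\rho(w)]=[e,t]^{\gamma(v)\alpha(w)-\gamma(w)\alpha(v)}=1.
\]
So $\rho$ extends to a homomorphism $G\to W$, and $\rho(g)\in At^{\alpha(g)}$ for all $g\in G$.
In particular $\rho(N)\subseteq A$.
Let $\psi\in\rmH^1(N)$ be the $e_0$-coordinate of $\rho\vert_N$.

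We evaluate \eqref{eq:cor} at a vertex $v$.
If $\alpha(v)=0$, then $\rho(x^kvx^{-k})=e_k^{\gamma(v)}$ for $0\leq k<p$.
If $\alpha(v)=1$, then $\rho(v^p)=(e^{\gamma(v)}t)^p=(e_0e_1\cdots e_{p-1})^{\gamma(v)}$.
In both cases $\cores(\psi)(v)=\gamma(v)$, and hence $\cores(\psi)=\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

\begin{proof}
If $\alpha=0$, the outer maps of \eqref{eq:seq} are identities and the middle map is zero, so the complex is exact.
If $\alpha\neq0$, it is exact by Propositions~\ref{prop:H2} and~\ref{prop:H1}.
\end{proof}

\begin{exam}
Let $\Gamma$ be a cycle with consecutive vertices $v_i$, $i\in\Z/n$, and let $\alpha(v_i)=1$ for all $i$.
For $n\geq5$ this case is left open in \cite{BCQ}.
By \eqref{eq:cup} and Lemma~\ref{lem:edges}, the multiples of $\alpha$ in $\rmH^2(G)$ are the classes whose edge values have the form $\gamma(v_i)-\gamma(v_{i+1})$.
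So a class $\beta$ restricts to $0$ on $N$ if, and only if, $\sum_i\beta(v_i,v_{i+1})=0$.
\end{exam}

\begin{rem}
Both constructions adapt classical tools.
The homomorphism $a\mapsto f([a,t])$ in Proposition~\ref{prop:H2} represents the image of $\beta$ in $\rmH^1(G/N,\rmH^1(N))$ in the seven-term exact sequence of Hochschild and Serre (cf. \cite{Hue}).
The passage from $\rho$ to $\psi$ in Proposition~\ref{prop:H1} is an explicit form of Shapiro's lemma.
Cocycles with values in the group algebra of $G/N$ are also the tool used to study \eqref{eq:seq} in \cite{LLSWW}.
\end{rem}

\section{Massey products and products of groups}\label{sec:more}

\subsection{Massey products}\label{ssec:massey}

A pro-$p$ group $G$ has the {\sl strong $n$-Massey vanishing property} if the Massey product $\langle\alpha_1,\ldots,\alpha_n\rangle$ contains $0$ for all $\alpha_1,\ldots,\alpha_n\in\rmH^1(G)$ with $\alpha_h\smallsmile\alpha_{h+1}=0$ for $1\leq h<n$.
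Let $\dbU_{n+1}$ be the group of upper unitriangular matrices of size $n+1$ over $\Z/p$.
By a theorem of W.~Dwyer, the Massey product contains $0$ exactly when some homomorphism $G\to\dbU_{n+1}$ has $(h,h+1)$-entry $\alpha_h$ for every $h$ (see \cite{Dwyer}, and \cite[Lemma~9.3]{EQ} for the pro-$p$ version).

The next result, used in Corollary~\ref{cor:noGal}, is \cite[Thm.~1.1]{BCQ}.
For completeness we include the argument of Blumer, Cassella and Quadrelli, in the notation of \S~\ref{ssec:edges}.

\begin{prop}
Every pro-$p$ RAAG has the strong $n$-Massey vanishing property for all $n\geq3$.
\end{prop}

\begin{proof}
Given $\alpha_1,\ldots,\alpha_n\in\rmH^1(G_\Gamma)$ as above, put $X_v=\sum_{h=1}^n\alpha_h(v)E_{h,h+1}$, where the $E_{i,j}$ are the matrix units.
For joined $v,w$, formula \eqref{eq:cup} gives
\[
 X_vX_w-X_wX_v=\sum_{h=1}^{n-1}(\alpha_h\smallsmile\alpha_{h+1})(v,w)\,E_{h,h+2}=0.
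\]
So $v\mapsto I+X_v$ extends to a homomorphism $G_\Gamma\to\dbU_{n+1}$ with the required entries.
\end{proof}

\subsection{Direct products}\label{ssec:direct}

Here we use a result of Lam et al.: if \eqref{eq:seq} is exact at $\rmH^2(G)$ for every $\alpha$, then $G$ is of $p$-absolute Galois type (cf. \cite[\S~6.1]{LLSWW}).
We also use the K\"unneth decomposition
\[
 \rmH^2(G_1\times G_2)=\rmH^2(G_1)\oplus\rmH^2(G_2)\oplus\left(\rmH^1(G_1)\otimes\rmH^1(G_2)\right).
\]
It is natural in both factors, and it passes from finite groups to arbitrary pro-$p$ groups by direct limits.

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Put $G=G_1\times G_2$.
Let $\alpha=\alpha_1+\alpha_2$ with $\alpha_i\in\rmH^1(G_i)$, and let $N\subseteq G$ and $N_i\subseteq G_i$ be the kernels of $\alpha$ and $\alpha_i$.
Suppose that $\beta\in\rmH^2(G)$ restricts to $0$ on $N$, and write $\beta=\beta_1+\beta_2+\mu$ according to the K\"unneth decomposition.
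We must show that $\beta$ is a multiple of $\alpha$.

Since $N_1\times N_2\subseteq N$, the image of $\mu$ in $\rmH^1(N_1)\otimes\rmH^1(N_2)$ is zero.
The kernel of $\rmH^1(G_i)\to\rmH^1(N_i)$ is spanned by $\alpha_i$, so
\[
 \mu=\gamma_1\smallsmile\alpha_2+\gamma_2\smallsmile\alpha_1\qquad\text{for some }\gamma_i\in\rmH^1(G_i).
\]
After subtracting $(\gamma_1+\gamma_2)\smallsmile\alpha$ from $\beta$, we may assume that $\mu=0$.

If $\alpha_2=0$, then $N=N_1\times G_2$.
Hence $\beta_2=0$, and $\beta_1$ restricts to $0$ on $N_1$.
By the hypothesis on $G_1$, the class $\beta=\beta_1$ is a multiple of $\alpha_1=\alpha$.
The case $\alpha_1=0$ is symmetric.

Suppose now that $\alpha_1,\alpha_2\neq0$.
Pick $y\in G_2$ with $\alpha_2(y)=-1$.
As $G_1/G_1'$ is free abelian, $\alpha_1$ lifts to a homomorphism $\lambda\colon G_1\to\Z_p$.
The homomorphism
\[
 s\colon G_1\longrightarrow G,\qquad s(g)=\left(g,y^{\lambda(g)}\right),
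\]
takes values in $N$, so $s^\ast\beta=0$.
Its second component factors through $\Z_p$, and $\rmH^2(\Z_p)=0$, so $s^\ast\beta=\beta_1$.
Thus $\beta_1=0$, and by symmetry $\beta_2=0$.
\end{proof}

\begin{rem}
Demushkin groups and free pro-$p$ products are treated in \cite[Thm.~1.3 and Thm.~1.4--(i)]{BCQ}, by arguments which are already short.
Given the result of Lam et al.\ quoted above, they amount to the following.
For a Demushkin group, the cup-product by any $\alpha\neq0$ maps onto $\rmH^2(G)$, so \eqref{eq:seq} is exact there.
For a free pro-$p$ product $G=G_1\amalg G_2$ of groups of $p$-absolute Galois type, restriction identifies $\rmH^n(G)$ with $\rmH^n(G_1)\oplus\rmH^n(G_2)$ for $n\geq1$ (cf. \cite[Ch.~IV, \S~1]{NSW}).
If $\beta\in\rmH^2(G)$ restricts to $0$ on $N$, it does so on each $N\cap G_i$.
Hence $\beta\vert_{G_i}=\gamma_i\smallsmile\alpha\vert_{G_i}$ for some $\gamma_i\in\rmH^1(G_i)$, and $\beta=(\gamma_1+\gamma_2)\smallsmile\alpha$.
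\end{rem}

\end{document}
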